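\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[The exponent of the homology of a finite group]{\bf Hopf type formulas
and the exponent of the homology of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf type formulas, exponent of group homology, cyclic homology,
$K$-functors}
\subjclass{20J05, 20D15, 19D55}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\ff{{\mathfrak f}}
\def\fr{{\mathfrak r}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\fm{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fR{{\mathfrak R}}
\def\pa{\partial}
\def\lra{\longrightarrow}
\def\Ker{\operatorname{Ker}}
\def\Sym{\operatorname{Sym}}
\def\BC{\operatorname{Bar}}
\def\Tor{\operatorname{Tor}}

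\begin{document}

\begin{abstract}
Schur's exponent problem asks how the exponent of $H_2(G)$ depends on that of
the finite group $G$. We treat this problem in all degrees. If $G$ has order
$p^m$ and exponent $e$, then the exponent of $H_n(G)$ is at most
$e^{\lceil n/2\rceil}m^{C}$, where $C$ depends only on $n$. The last factor can
be omitted if $p$ is large compared with $n$ and the class of $G$. The power
$\lceil n/2\rceil$ is optimal for every $n$: it is attained exactly, even by
groups of prime exponent. We also deduce sharp exponent bounds in algebraic
$K$-theory.
\end{abstract}

\maketitle

\section*{Introduction and Summary}

Let $G=F/R$ with $F$ free, and write $H_n(G)$ for integral homology. Hopf's
formula
$$
H_2(G)\cong \frac{R\cap [F,F]}{[F,R]}
$$
turns questions about the Schur multiplier into questions about commutators.
Brown and Ellis \cite{BE} found an analogue in every degree. Donadze,
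Inassaridze and Porter \cite{DIP} corrected its hypotheses, extended it by means
of $n$-fold \v{C}ech derived functors, and applied it to algebraic $K$-theory.
For later developments see \cite{EGV,AV}.

A classical use of Hopf's formula is to compare $\exp H_2(G)$ with $e=\exp G$
when $G$ is finite. The first number divides the second for powerful $p$-groups
\cite{LM}, but not for all $p$-groups \cite{BKW,VL}. It is bounded by a power of
$e$ whose degree is logarithmic in the nilpotency class \cite{S2}; see also
\cite{XZ}. Much less is known in higher degrees. The best general statement of
which we are aware is due to Moravec, who attributes its nilpotent case to
Hilton.

\medskip

{\noindent \bf Theorem M (\cite{M}).} {\em Let $G$ be a finite group of exponent
$e$. Then $\exp H_n(G)$ divides $\prod_{i=1}^n|R(i,e)|$, where $R(i,e)$ is the
restricted Burnside group. It divides $e^{1+n(c-1)}$ if $G$ is nilpotent of class
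$c$, and $e^{1+n(d-1)}$ if $G$ is solvable of derived length $d$.}

\medskip

We show that a single power of $e$ serves for all finite $p$-groups, up to a
factor which is polylogarithmic in the order, and we determine that power.

\medskip

{\noindent \bf Main Theorem.} {\em For each $n\ge 1$ there are constants $C_n$
and $h_n$ with the following properties.
\begin{enumerate}
\item[(i)] If $G$ has order $p^m>1$ and exponent $e$, then
$$
\exp H_n(G)\le e^{\lceil n/2\rceil}\, m^{C_n}.
$$
\item[(ii)] If moreover $G$ has class $c$ with $p>(n+1)c$, or $G$ is powerful
and $p>n$, then $\exp H_n(G)$ divides $e^{\lceil n/2\rceil}$.
\item[(iii)] For every sufficiently large prime $p$ and every power $e$ of $p$
there is a group $G$ of exponent $e$ and order $e^{h_n}$ with
$\exp H_n(G)=e^{\lceil n/2\rceil}$.
\end{enumerate}}

\medskip

By (iii), the power of $e$ in (i) cannot be lowered. By \cite{BKW,VL}, the other
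factor cannot simply be deleted. We do not decide whether it can be replaced by
a fixed power of $e$, and we do not try to optimise $C_n$.

The formulas of \cite{BE,DIP} use a cube of presentations. For our purpose it is
better to use a single presentation and a complex in which the relators have
degree two. A chain of degree $n+1$ then involves at most $\lceil n/2\rceil$
relators, and each of them costs one factor $e$. This grading is familiar from
Gruenberg's resolution \cite{Gr} and from Quillen's work on algebra extensions
\cite{Q}. A closely related complex describes the Bockstein spectral sequence in
the work of Browder and Pakianathan \cite{BP}.

Section 1 carries out this argument for Lie rings, where it is very short and
gives a Hopf type formula (Proposition \ref{lie}).

In Section 2 we transfer the formula to $p$-groups of small class (Theorem
\ref{lazard}). The tool is the weight filtration on the homology of a free
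nilpotent group, which was studied by Igusa and Orr \cite{IO}.

Section 3 contains a relative result which holds for all groups and all primes.
If $A$ is an abelian normal subgroup of exponent $a$, then the kernel of
$H_n(G)\to H_n(G/A)$ is killed by $a^{\lceil n/2\rceil}$ times a constant
(Theorem \ref{abelian}). This settles the powerful case and roughly halves the
power of $e$ in the solvable case of Theorem M.

In Section 4 we combine the two results to prove (i), in a sharper form
involving the class (Theorem \ref{main}).

Section 5 proves (iii) (Theorem \ref{sharp}). For $n=3$ one needs a nilpotent Lie
algebra with non-zero Koszul map, and such an algebra was found by Cornulier
\cite{C}. We obtain examples in every degree from cyclic homology, using a
construction of Gabber \cite{MS}.

Section 6 gives the corresponding bounds for Quillen's $K$-groups (Theorem
\ref{ktheory}).

The case $n=1$ is trivial. From now on we fix $n\ge 2$ and put
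$$
\nu=\lceil n/2\rceil=\lfloor (n+1)/2\rfloor .
$$

\section{An approach to the exponent problem via Lie rings}

Let $L=\ff/\fr$ be a Lie ring with $eL=0$. Then $e\ff\subseteq\fr$, so
$e[\ff,\ff]\subseteq[\ff,\fr]$, and $e$ kills the Hopf quotient
$(\fr\cap[\ff,\ff])/[\ff,\fr]$. We extend this remark to degree $n$. The argument
will be the model for Section 3.

In this section $\Bbbk$ is a principal ideal domain in which $(n+1)!$ is
invertible. The cases we need are $\Z_{(p)}$ with $p>n+1$, and $\Q[t]$.
Differential graded (dg) Lie algebras are non-negatively graded and torsion-free
over $\Bbbk$. For such an algebra $\fg$, let $C(\fg)$ be its Chevalley--Eilenberg
complex. Its underlying module is the sum of the graded symmetric powers
$\Sym^j(\fg[1])$. Its differential $\pa$ is the sum of a part induced by the
differential of $\fg$, which preserves $j$, and a part induced by the bracket,
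which lowers $j$ by one.

\begin{lemma}\label{invariance}
A quasi-isomorphism $\fg\to\fg'$ induces an isomorphism
$H_nC(\fg)\to H_nC(\fg')$.
\end{lemma}
\begin{proof}
The summands with $j\le n+1$ form a subcomplex which contains all chains of
degree at most $n+1$. Filter it by $j$. Since $j!$ is invertible, each quotient
is a natural direct summand of $(\fg[1])^{\otimes j}$. Tensor powers preserve
quasi-isomorphisms of bounded below flat complexes.
\end{proof}

{\noindent \em Definition.} A \emph{presentation} of a Lie $\Bbbk$-algebra $L$ is
an isomorphism $L\cong\ff/\fr$ with $\ff$ torsion-free. We regard the inclusion
crossed module $\fr\hookrightarrow\ff$ as a dg Lie algebra, with $\ff$ in degree
$0$ and $\fr$ in degree $1$, and we write $C(\ff,\fr)$ for its
Chevalley--Eilenberg complex. Thus
$$
C_m(\ff,\fr)=\bigoplus_{i+2j=m}\Lambda^i\ff\otimes\Sym^j\fr .
$$
Put ${\mathcal H}_n(L)=H_nC(\ff,\fr)$.

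\begin{proposition}\label{lie}
The module ${\mathcal H}_n(L)$ does not depend on the presentation, and
$$
{\mathcal H}_n(L)\cong
\frac{C_n(\ff,\fr)\cap\pa C_{n+1}(\ff,\ff)}{\pa C_{n+1}(\ff,\fr)}\;.
$$
If $e\in\Bbbk$ kills $L$, then $e^{\nu}$ kills ${\mathcal H}_n(L)$.
\end{proposition}
\begin{proof}
Two presentations $\ff$ and $\ff'$ both receive a map from the presentation
$\ff\times_L\ff'$, so the first assertion follows from Lemma \ref{invariance}.

All the modules $\Lambda^i\ff\otimes\Sym^j\fr$ are flat, so $C(\ff,\fr)$ is a
subcomplex of $C(\ff,\ff)$. The dg Lie algebra $\ff\to\ff$ is acyclic, so
$H_nC(\ff,\ff)=0$ by the same lemma. This gives the formula.

A summand of $C_{n+1}(\ff,\ff)$ has $j\le\nu$. Hence $e\ff\subseteq\fr$ implies
$e^{\nu}C_{n+1}(\ff,\ff)\subseteq C_{n+1}(\ff,\fr)$.
\end{proof}

\section{Weights in the bar complex}

Let $R$ be an augmented algebra with augmentation ideal $I$, free over its ground
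ring. Its reduced bar complex $\BC(R)=\bigoplus_s I^{\otimes s}$ is filtered by
the subcomplexes
$$
F^w\BC(R)=\bigoplus_s\;\sum_{i_1+\cdots+i_s\ge w}I^{i_1}\otimes\cdots\otimes
I^{i_s}.
$$
The quotient $\BC(R)/F^w$ depends only on $R/I^w$.

\begin{lemma}\label{weights}
Let $N$ be a free nilpotent group of finite rank and class at most $c$. Then
$H_i(F^w\BC(\Z N))=0$ for $w>ic$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_h$ be the basic commutators of $N$, with weights
$w_1\le\cdots\le w_h\le c$, and put $N_j=\langle x_j,\ldots,x_h\rangle$. Filter
$\Z\langle x_j\rangle$ by giving the ideal $(x_j-1)^r$ the weight $rw_j$. The
basis theorem of Jennings and Hall \cite[Chapter III]{P} says that multiplication
$$
\Z\langle x_1\rangle\otimes\cdots\otimes\Z\langle x_h\rangle\lra\Z N
$$
identifies the tensor product filtration with the filtration by powers of the
augmentation ideal.

Let $M$ be a filtered abelian group, with $F^wM=M$ for $w\le0$, such that $M$ and
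all $M/F^wM$ are free. Its Rees module $\bigoplus_{w\in\Z}F^wM\,u^{-w}$ is graded
by the weight $w$. It is flat over $\Z[u]$, being the union of the free
submodules generated in weights at most $w$. Consequently the formation of Rees
modules commutes with tensor products.

Let $R_j$ and $E_j$ be the Rees rings of $\Z N_j$ and $\Z\langle x_j\rangle$, and
put $T^j_i=\Tor_i^{R_j}(\Z[u],\Z[u])$. By flatness the bar complex over $\Z[u]$
computes these groups. So $H_i(F^w\BC(\Z N))$ is the part of weight $w$ in
$T^1_i$.

We have $R_j=E_j\otimes_{\Z[u]}R_{j+1}$. Thus $R_j$ is flat over $R_{j+1}$ and
$R_j\otimes_{R_{j+1}}\Z[u]=E_j$, where $R_j$ acts on $E_j$ through
$N_j\to N_j/N_{j+1}$. It follows that $\Tor_i^{R_j}(\Z[u],E_j)=T_i^{j+1}$.
Multiplication by $(x_j-1)u^{-w_j}$ gives an exact sequence of $R_j$-modules
$$
0\lra E_j\lra E_j\lra\Z[u]\lra 0 ,
$$
and hence exact sequences $T^{j+1}_i\to T^j_i\to T^{j+1}_{i-1}$. Here the first
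map preserves weights and the second lowers them by $w_j\le c$. Starting from
$R_{h+1}=\Z[u]$, descending induction on $j$ shows that $T_i^j$ vanishes in
weights greater than $ic$.
\end{proof}

For $c<p$, the Lazard correspondence \cite{La} is an equivalence between
$p$-local nilpotent groups of class at most $c$ and nilpotent Lie
$\Z_{(p)}$-algebras of class at most $c$. It preserves underlying sets and orders
of elements, and the group law is the Baker--Campbell--Hausdorff series.

\begin{theorem}\label{lazard}
Let $G$ be a finite $p$-group of class at most $c$, where $c\ge1$ and
$p>(n+1)c$, and let $L$ be its Lie ring. Then $H_n(G)\cong{\mathcal H}_n(L)$.
\end{theorem}
\begin{proof}
Put $\Bbbk=\Z_{(p)}$. Subgroups of finitely generated nilpotent groups are
finitely generated, so $G$ has a simplicial resolution $N_*\to G$ by finitely
generated free groups of the variety of class at most $c$. Let $\ff_s$ be the Lie
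algebra of the $p$-localisation of $N_s$. It is a free nilpotent Lie
$\Bbbk$-algebra. Localisation of nilpotent groups is exact, so $\ff_*\to L$ is a
simplicial resolution.

For $g\in N_s$ let $\log g$ be its image in $\ff_s$. By the
Baker--Campbell--Hausdorff formula, $g\mapsto\sum_{i<p}(\log g)^i/i!$ defines a
natural homomorphism of augmented algebras
$$
\Bbbk N_s/I^p\lra U(\ff_s)/I^p .
$$
It sends $x_j-1$ to the corresponding basic Lie commutator, modulo terms of
higher weight. Comparing the Jennings--Hall and Poincar\'e--Birkhoff--Witt bases,
we see that it is an isomorphism. We obtain maps of simplicial complexes of
modules
$$
\BC(\Bbbk N_*)\lra\BC(\Bbbk N_*)/F^p\cong\BC(U\ff_*)/F^p\longleftarrow
\BC(U\ff_*)\longleftarrow C(\ff_*).
$$
The last map is antisymmetrisation, which is a quasi-isomorphism in each
simplicial degree.

In each simplicial degree, the kernels of the two quotient maps have no homology
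in degrees $i\le n$. For the group this is Lemma \ref{weights}. For the Lie
algebra, the filtration comes from the grading of $\ff_s$, and $\Lambda^i\ff_s$
has weights at most $ic<p$. So all the displayed maps induce isomorphisms on
$H_n$ of the total complexes. The first total complex computes $H_*(G;\Bbbk)$,
and $H_n(G;\Bbbk)=H_n(G)$.

It remains to identify the last one. Let $\fg$ be the Moore complex of $\ff_*$,
which is a dg Lie algebra by means of the shuffle product. The shuffle map
$C(\fg)\to\operatorname{Tot}C(\ff_*)$ respects the filtration by the number $j$
of factors. By the Eilenberg--Zilber theorem it is a quasi-isomorphism on the
quotients with $j\le n+1<p$. It is therefore an isomorphism on $H_n$. Finally let
$\fr=\Ker(\ff_0\to L)$. The identity of $\ff_0$ and the differential
$\fg_1\to\fr$ define a quasi-isomorphism of dg Lie algebras from $\fg$ to
$\fr\hookrightarrow\ff_0$. Lemma \ref{invariance} completes the proof.
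\end{proof}

\begin{corollary}\label{smallclass}
Under the hypotheses of Theorem \ref{lazard}, $\exp H_n(G)$ divides
$(\exp G)^{\nu}$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{lie}.
\end{proof}

\section{Abelian and powerful normal subgroups}

In general no Lie ring is available. We replace the complex $C(\ff,\fr)$ by a
tensor power of a truncated chain complex.

Let $X$ be the chain complex of a connected simplicial set, and let
$Z_1\subseteq X_1$ be the group of cycles. Consider the complexes of free abelian
groups
$$
V=(\pa X_2\hookrightarrow X_1\to X_0)\quad\subseteq\quad
V'=(Z_1\hookrightarrow X_1\to X_0),
$$
placed in degrees $2,1,0$. The augmentation $V'\to\Z$ is a quasi-isomorphism. The
map $\pi:X\to V$, given by $\pa$ in degree $2$ and by the identity below, is an
isomorphism on $H_0$ and $H_1$, and $V$ has no other homology. Composing the
iterated Alexander--Whitney diagonal with $\pi^{\otimes n}$ gives a natural map
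$$
\varphi:X\lra V^{\otimes n}.
$$
The symmetric group $\Sigma_n$ acts on $V^{\otimes n}$ with the usual signs. Let
$T$ be the complex of coinvariants.

\medskip

{\noindent \em Definition.} We call a homomorphism an \emph{isogeny} if its
kernel and cokernel are killed by a power of $n!$ which depends only on $n$.

\begin{lemma}\label{isogeny}
If $X$ is the chain complex of a $K(A,1)$ with $A$ abelian, then
$H_i(X)\to H_i(T)$ is an isogeny for $i\le n$.
\end{lemma}
\begin{proof}
For any complex $W$ of $\Sigma_n$-modules, the norm shows that the map
$H_i(W)_{\Sigma_n}\to H_i(W_{\Sigma_n})$ has kernel and cokernel killed by $n!$.
So it is enough to consider
\begin{equation}\label{coinv}
H_i(X)\lra H_i(V^{\otimes n})_{\Sigma_n}.
\end{equation}
This map does not depend on the model of $K(A,1)$. We may also replace $\pi$ by
any other map to a bounded below free complex which is an isomorphism on $H_0$
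and $H_1$ and whose target has no other homology. Indeed, two such maps differ,
up to homotopy, by a homotopy equivalence of the targets.

Let $M_*\to A$ be a simplicial resolution by free abelian groups, and let $K$ be
the diagonal of the bisimplicial group formed by the nerves $BM_s$. Then $K$ is a
$K(A,1)$ which is free abelian in each degree. For $\pi$ we take the simplicial
map $\Z[K]\to\Z\oplus K$, $[x]\mapsto(1,x)$. The shuffle equivalence is
$\Sigma_n$-equivariant, and under it $\varphi$ becomes
$[x]\mapsto(1,x)^{\otimes n}$. Using the norm again, we see that (\ref{coinv})
is an isogeny provided that
$$
\lambda:\Z[K]\lra\Sym^n(\Z\oplus K)=\bigoplus_{j=0}^n\Sym^jK,\qquad
\lambda[x]=\sum_{j=0}^n\binom nj x^j,
$$
is an isogeny on $\pi_i$.

First consider $\lambda$ with $K$ replaced by $BM$, for a free abelian group $M$.
The simplicial rings $\Z[BM]$ and $\Sym(BM)$ are the bar constructions of $\Z[M]$
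and $\Sym M$. The homotopy ring of each is $\Lambda M$, generated in degree one,
and $\Sym^j(BM)$ contributes exactly $\Lambda^jM$, in degree $j$. Now the
component in $\Sym^j$ of
$$
\lambda\big(([x_1]-[0])\cdots([x_j]-[0])\big)
$$
is $\frac{n!}{(n-j)!}\,x_1\cdots x_j$. Applying this to shuffle products of $j$
classes of degree one, we find that $\pi_j(\lambda)$ is multiplication by
$n!/(n-j)!$ on $\Lambda^jM$ for $j\le n$. The target has no homotopy above degree
$n$. Hence $n!$ kills the homology of the mapping cone of $\lambda$ in degrees at
most $n+1$.

This applies to every $M_s$. By the spectral sequence of a bisimplicial abelian
group, $(n!)^{n+2}$ kills the homology of the cone for $K$ in degrees at most
$n+1$, as required.
\end{proof}

\begin{theorem}\label{abelian}
There is a power $\kappa_n$ of $n!$ with the following property. If $G$ is any
group and $A$ is an abelian normal subgroup of exponent dividing $a$, then
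$$
\kappa_n\,a^{\nu}\cdot\Ker\big(H_n(G)\to H_n(G/A)\big)=0 .
$$
\end{theorem}
\begin{proof}
Put $Q=G/A$, and let $X$ be the chain complex of $EG/A$. This is a $K(A,1)$ on
which $Q$ acts freely, and all the constructions above are $Q$-equivariant. For a
complex $W$ of $Q$-modules write $\HH_i(W)=H_i(P\otimes_QW)$, where $P$ is a free
resolution of $\Z$ over $\Z Q$. Then $H_n(G)\to H_n(Q)$ is the composite
$$
H_n(G)=\HH_n(X)\overset{\varphi_*}{\lra}\HH_n(V^{\otimes n})\lra
\HH_n(V'^{\otimes n})=H_n(Q).
$$

The kernel of the second map is a quotient of
$\HH_{n+1}(V'^{\otimes n}/V^{\otimes n})$. Since $Z_1/\pa X_2\cong A$, we have
$aZ_1\subseteq\pa X_2$. A tensor of degree at most $n+1$ has at most $\nu$
factors from $Z_1$. So $a^{\nu}$ kills $V'^{\otimes n}/V^{\otimes n}$ in degrees
at most $n+1$, and it therefore kills this kernel.

To bound the kernel of $\varphi_*$, let $\tau$ denote the truncation which kills
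homology above degree $n$. Since $\HH_n(X)=\HH_n(\tau X)$, this kernel lies in
the kernel of $\HH_n(\tau X)\to\HH_n(\tau T)$. The latter is a quotient of
$\HH_{n+1}(W)$, where $W$ is the cone of $\tau X\to\tau T$. The homology of $W$
lies in degrees $0,\ldots,n+1$. By Lemma \ref{isogeny} it is killed by a power of
$n!$ depending only on $n$. The spectral sequence
$H_i(Q;H_jW)\Rightarrow\HH_{i+j}(W)$ gives the same conclusion for
$\HH_{n+1}(W)$.
\end{proof}

A finite $p$-group $U$ is \emph{powerful} if $[U,U]\le U^p$ for odd $p$, or
$[U,U]\le U^4$ for $p=2$.

\begin{corollary}\label{powerful}
Let $U$ be a normal subgroup of a group $G$. If $U$ is a powerful finite
$p$-group of exponent dividing $p^k$, $k\ge1$, then the kernel of
$H_n(G)\to H_n(G/U)$ is killed by
$\kappa_n^{\lfloor\log_2k\rfloor+1}p^{k\nu}$. In particular, $\exp H_n(U)$
divides $(\exp U)^{\nu}$ if $p>n$.
\end{corollary}
\begin{proof}
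Put $P_i=U^{p^{i-1}}$. By \cite[Proposition 1.16 and Theorem 2.7]{DDMS} we have
$[P_i,P_j]\le P_{i+j}$ and $P_i^{p^j}=P_{i+j}$. So $P_i/P_j$ is abelian of
exponent dividing $p^{j-i}$ whenever $i\le j\le2i$. Apply Theorem \ref{abelian}
to the $\lfloor\log_2k\rfloor+1$ factors of the series
$P_1\ge P_2\ge P_4\ge\cdots\ge P_{k+1}=1$, whose terms are normal in $G$. For the
last assertion take $G=U$, and note that $H_n(U)$ is a $p$-group while $p$ does
not divide $\kappa_n$.
\end{proof}

\begin{corollary}\label{solvable}
If $G$ is solvable of derived length $d$ and exponent $e$, then $\exp H_n(G)$
divides $\kappa_n^{d-1}e^{1+(d-1)\nu}$.
\end{corollary}
\begin{proof}
By the K\"unneth formula, $e$ kills $H_n(G/[G,G])$. Apply Theorem \ref{abelian}
to the other $d-1$ factors of the derived series.
\end{proof}

{\noindent \em Remark.} For $n=2$ and odd $p$, these corollaries recover the
bounds of Lubotzky and Mann \cite{LM} and of Sambonet \cite{S1}.

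\section{Arbitrary finite groups}

We need two standard facts about a finite $p$-group $G$. The first is a form of
Hall's collection formula \cite[Theorem 2.4]{FGJ}: for a normal subgroup $H$,
\begin{equation}\label{hall}
[G^{p^s},H]\le\prod_{i=0}^s[H,{}_{p^i}G]^{p^{s-i}}.
\end{equation}
The second is that the Zassenhaus series
$D_i(G)=\prod_{jp^s\ge i}\Gamma_j(G)^{p^s}$, where $\Gamma_j(G)$ is the lower
central series, satisfies $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$
\cite[Chapter 11]{DDMS}.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $n$, such that every non-trivial
finite $p$-group $G$ of class $c$ and exponent $e=p^k$ satisfies
$$
\exp H_n(G)\le e^{\nu}(2ck)^{C}.
$$
\end{theorem}
\begin{proof}
By Corollary \ref{smallclass} we may assume that $p\le(n+1)c$. Let $t\ge0$ be
least with $p^t\ge c$, and put $U=G^{p^{t+1}}$. Take $s=t+1$ and $H=U$ in
(\ref{hall}). The factors with $i\ge t$ are trivial, so $[U,U]\le U^{p^2}$ and
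$U$ is powerful. With $\overline G=G/U$, Corollary \ref{powerful} gives
\begin{equation}\label{bottom}
\exp H_n(G)\le e^{\nu}(2k)^{\log_2\kappa_n}\exp H_n(\overline G).
\end{equation}

Write $D_i=D_i(\overline G)$. The group $\overline G$ has class at most $c$ and
exponent dividing $p^{t+1}$. Hence $D_i=1$ for $i>cp^t$, and in particular for
$i\ge pc^2$. Put
$$
b=\max\{2,\lfloor p/(n+1)\rfloor\}.
$$
Then $b\le p<(n+1)(b+1)\le b^{n+2}$. Let $l$ be least with $b^l\ge pc^2$, so that
$b^l\le p^2c^2$.

Each factor $N$ of the normal series
$\overline G=D_1\ge D_b\ge\cdots\ge D_{b^l}=1$ has exponent dividing $p$ and
class at most $b-1$. Either $b=2$ and $N$ is elementary abelian, or
$p>(n+1)(b-1)$ and Corollary \ref{smallclass} applies to $N$ in all degrees from
$2$ to $n$. In both cases $p^n$ kills $H_j(N)$ for $1\le j\le n$.

For an extension $N\rightarrowtail E\twoheadrightarrow E/N$, the
Lyndon--Hochschild--Serre spectral sequence shows that $\exp H_n(E)$ divides
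$\exp H_n(E/N)\prod_{j=1}^n\exp H_j(N)$. Therefore
$$
\exp H_n(\overline G)\le p^{n^2l}\le b^{\,l\,n^2(n+2)}\le(pc)^{2n^2(n+2)}
\le\big((n+1)c^2\big)^{2n^2(n+2)}.
$$
Together with (\ref{bottom}), this proves the theorem.
\end{proof}

\begin{corollary}\label{allfinite}
There is a constant $C_n$ such that every finite group $G$ of order
$p_1^{m_1}\cdots p_r^{m_r}$, with distinct primes $p_i$ and all $m_i\ge1$,
satisfies
$$
\exp H_n(G)\le(\exp G)^{\nu}\,(m_1\cdots m_r)^{C_n}.
$$
\end{corollary}
\begin{proof}
The $p$-part of $H_n(G)$ is a quotient of the homology of a Sylow $p$-subgroup,
so we may assume that $|G|=p^m$. If $m=1$ the assertion is clear. If $m\ge2$,
then $2ck\le m^3$ and Theorem \ref{main} applies.
\end{proof}

This proves part (i) of the Main Theorem. Part (ii) is contained in Corollaries
\ref{smallclass} and \ref{powerful}.

\section{Cyclic homology and groups attaining the bound}

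We use the standard facts on cyclic homology in characteristic zero from
\cite{Lo}. For an algebra $\fa$ without unit, $HC_*(\fa)$ is the homology of
Connes' complex $C^{\lambda}(\fa)$, and
$HC_*(\Q\oplus\fa)=HC_*(\Q)\oplus HC_*(\fa)$. We look for nilpotent algebras on
which a prescribed power of the periodicity operator $S$ is non-zero. Except for
its last condition, the following lemma is due to Gabber; see \cite{MS}.

\begin{lemma}\label{gabber}
There is a commutative $\Q$-algebra $D=\Q\oplus\fm$, with $\fm$ a non-zero nil
ideal, such that $\Omega^1_{D/\Q}=0$ and every finite subset of $\fm$ lies in
$vD$ for some $v\in\fm$.
\end{lemma}
\begin{proof}
Let $g=x^2y^2+x^5+y^5$ and $B=\Q[x,y]/(g_x,\,g_y,\,(x,y)^6)$. In $B$ we have
$g^2=0$ and $dg=0$. Consider the linear form on $\Q[x,y]$ which takes the values
$5,-2,-2$ on $x^2y^2,x^5,y^5$ and vanishes on the other monomials. It kills the
ideal defining $B$ and takes the value $1$ on $g$. So $g\neq0$ in $B$.

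Let $A$ be a finite-dimensional commutative local algebra with residue field $\Q$
and maximal ideal $\fm_A$. We embed it in another such algebra in two ways.

First let $r\in\fm_A$ with $r^s\ne0=r^{s+1}$, $s\ge1$. The sum $h$ of the $s$
copies of $g$ in $B^{\otimes s}$ satisfies $h^s\neq0=h^{s+1}$ and $dh=0$. The
algebra $E=\Q[r]\cong\Q[h]$ is self-injective, so it is a direct summand of the
$E$-module $B^{\otimes s}$. Hence $A$ embeds in $A\otimes_EB^{\otimes s}$, where
$dr=dh=0$.

Secondly, suppose that $\fm_A^s=0$. Then $A$ is the part of degree zero of the
graded algebra $A[v,\fm_Av^{-1}]/(v^s)$, in which $v$ divides every element of
$\fm_A$.

Start with $B$. Apply the first construction to each element of a basis of the
maximal ideal, then apply the second construction, and repeat. The union of the
resulting chain is the required algebra.
\end{proof}

\begin{proposition}\label{cyclic}
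Let $s\in\{0,1\}$ and $j\ge0$. There is a finite-dimensional nilpotent
commutative $\Q$-algebra $\fa$ for which $S^j:HC_{2j+s}(\fa)\to HC_s(\fa)$ is not
zero.
\end{proposition}
\begin{proof}
Take $D$ from Lemma \ref{gabber}. Since $\Omega^1_D=0$, we have $\fm=\fm^2$. Put
$\fa_0=\fm$, $\fa_1=\fm[x,x^{-1}]$ and $A_s=\Q\oplus\fa_s$.

We have $HC_s(\fa_s)\neq0$. This is clear for $s=0$. For $s=1$, the coefficient
of $dx/x$ defines a map from $HC_1(\fa_1)=\Omega^1_{A_1}/dA_1$ to $D$. It sends
$ax^{-1}d(bx)$ to $ab$, and $\fm^2\ne0$.

Next, every finite subset of $\Omega^1_{A_s}$ lies in a submodule generated by
$s$ elements. Only the case $s=1$ needs proof. Note that $d$ vanishes on
$D\subseteq A_1$. Consider finitely many elements $ax^i$ with $a\in\fm$ and
$|i|\le r$. As $\fm=\fm^{r+2}$, all their coefficients lie in $v^{r+2}D$ for some
$v\in\fm$. Put $y=vx$ and $y'=vx^{-1}$. Each of our elements is a $D$-multiple of
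$y^i$ or of $v^2y'^{\,|i|}$. From $yy'=v^2$ we get $v^2dy'=-y'^{\,2}dy$. So all
their differentials lie in $A_1\,dy$.

Represent the cotangent complex of $A_s$ by a non-negatively graded complex
${\mathbb L}$ of free modules, and let $\Lambda^r{\mathbb L}$ be its graded
exterior powers. We claim that
\begin{equation}\label{vanish}
H_{i-1}(\Lambda^{s+i}{\mathbb L})=0\qquad\text{for } i\ge1 .
\end{equation}
A given homology class comes from a finitely generated free subcomplex
${\mathbb L}'$. The image of $H_0({\mathbb L}')$ in
$H_0({\mathbb L})=\Omega^1_{A_s}$ lies in the span of $s$ elements. Adjoin to
${\mathbb L}'$ corresponding generators of degree $0$. For each old basis element
of degree $0$, adjoin also a generator of degree $1$ whose boundary expresses it
in terms of the new ones. The inclusion ${\mathbb L}'\to{\mathbb L}$ factors
through the resulting complex. After cancelling these pairs, that complex is
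homotopy equivalent to a free complex of rank $s$ in degree $0$, whose $(s+i)$-th
exterior power vanishes in degrees less than $i$. Exterior powers preserve
homotopy equivalences in characteristic zero, so (\ref{vanish}) follows.

The Hodge decomposition \cite[Sections 3.5, 4.5 and 4.6]{Lo} provides exact
sequences
$$
HC^{(s+i)}_{s+2i}(A_s)\overset{S}{\lra}HC^{(s+i-1)}_{s+2i-2}(A_s)\lra
HH^{(s+i)}_{s+2i-1}(A_s)\cong H_{i-1}(\Lambda^{s+i}{\mathbb L}),
$$
and $HC_s=HC_s^{(s)}$ for $s=0,1$. By (\ref{vanish}), $S^j$ maps
$HC_{2j+s}(\fa_s)$ onto the non-zero group $HC_s(\fa_s)$. Finally, $\fa_s$ is
commutative and nil, so it is the directed union of its finite-dimensional
nilpotent subalgebras. Cyclic homology commutes with directed unions, so one of
these subalgebras will do.
\end{proof}

\begin{theorem}\label{sharp}
There is a nilpotent Lie ring $\fn$, free of finite rank over $\Z$, with the
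following property. For every sufficiently large prime $p$ and every power $e$ of
$p$, the group $G$ corresponding to $\fn/e\fn$ satisfies $\exp G=e$ and
$\exp H_n(G)=e^{\nu}$.
\end{theorem}
\begin{proof}
Write $n-1=2(\nu-1)+s$ with $s\in\{0,1\}$. By Proposition \ref{cyclic} there are
a finite-dimensional nilpotent algebra $\fa$ and a class
$\zeta\in HC_{n-1}(\fa)$ with $S^{\nu-1}\zeta\neq0$. Put $A=\Q\oplus\fa$. Fix
$r>n$, let $\fg=\mathfrak{gl}_r(\fa)$, and let $\fn$ be a lattice in $\fg$ which
is closed under the bracket.

For any dg algebra ${\mathcal A}$ in characteristic zero, the trace is a natural
chain map $C(\mathfrak{gl}_r{\mathcal A})\to C^{\lambda}({\mathcal A})[1]$. For
${\mathcal A}=\fa$ it is surjective on $H_n$. Indeed, it factors through the
coinvariants of $\mathfrak{gl}_r(\Q)$, which form a direct summand of $C(\fg)$.
In degrees at most $r$ their primitive part is a subcomplex which the trace
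identifies with $C^{\lambda}(\fa)[1]$; see \cite[Section 10.2]{Lo}, where this
step does not use a unit. Choose a cycle $z\in\Lambda^n\fg$ whose trace
represents $\zeta$.

Now work over $\Bbbk=\Q[t]$. Let $K=\Bbbk\oplus\Bbbk\epsilon$ be the exterior
algebra with $\epsilon$ of degree $1$ and $\pa\epsilon=t$. Then
$$
C:=C(\fg[t],t\fg[t])=C(\mathfrak{gl}_r(\fa\otimes K)).
$$
We claim that $t^{\nu-1}z$ is not a boundary in $C$. By naturality of the trace,
it suffices to show that $t^{\nu-1}\zeta\neq0$ in $HC_{n-1}(A\otimes K)$, where
cyclic homology is taken over $\Bbbk$.

As $K$ is free as a graded commutative algebra, its mixed complex is equivalent
to its de Rham complex \cite[Section 5.4]{Lo}. This has the basis $\sigma^i$,
$\epsilon\sigma^i$, $i\ge0$, where $\sigma=d\epsilon$ has degree $2$. Its two
differentials send $\epsilon\sigma^i$ to $t\sigma^i$ and to $\sigma^{i+1}$. By
the K\"unneth theorem \cite{K}, $HC_*(A\otimes K)$ is the cyclic homology of the
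tensor product of the mixed complexes of $A$ and $K$. It is thus the homology of
the cone of the endomorphism $t+\sigma S$ of $CC(A)[t,\sigma]$, where $CC(A)$ is
the total complex of the $(b,B)$-bicomplex. This endomorphism is monic in $t$,
hence injective on homology. Therefore
$$
HC_*(A\otimes K)\cong HC_*(A)[\sigma],\qquad\text{with $t$ acting as }-\sigma S .
$$
In particular $t^{\nu-1}\zeta=\pm\sigma^{\nu-1}S^{\nu-1}\zeta\ne0$, which proves
the claim.

By Proposition \ref{lie}, $t^{\nu}$ kills $H_n(C)$. So $H_n(C)$ is the torsion
submodule of the finitely generated $\Q[t]$-module $C_n/\pa C_{n+1}$, and $z$
generates a direct summand isomorphic to $\Q[t]/(t^{\nu})$. Hence there is a
$\Q[t]$-linear map
$$
\chi:C_n\lra\Q[t]/(t^{\nu}),\qquad\chi\circ\pa=0,\quad\chi(z)=1 .
$$
Let $p$ be so large that Theorem \ref{lazard} applies to the class of $\fn$, and
that the finitely many coefficients of $z$ and $\chi$, in a basis of $\fn$, lie
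in $\Z_{(p)}$. The substitution $t=e$ turns $z$ into a cycle of
$C(\fn_{(p)},e\fn_{(p)})$. It turns $\chi$ into a cocycle with values in
$\Z/e^{\nu}$ which takes the value $1$ on $z$. So the class of $z$ in
${\mathcal H}_n(\fn/e\fn)\cong H_n(G)$ has order at least $e^{\nu}$. The Lazard
correspondence gives $\exp G=e$, and Corollary \ref{smallclass} gives the
opposite inequality.
\end{proof}

This proves part (iii) of the Main Theorem, with $h_n$ the rank of $\fn$.

\section{Exponents in algebraic $K$-theory}

Geisser and Hesselholt \cite{GH} proved that the relative $K$-groups of a
nilpotent ideal have bounded exponent when a prime $p$ is nilpotent in the ring.
Theorem \ref{abelian} holds for infinite groups, so it applies to the general
linear group. It gives bounds for kernels in $K$-theory which do not depend on
the ring.

\begin{theorem}\label{ktheory}
There is a power $\mu_n$ of $n!$ such that the following hold for every ring
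$\fR$ with unit.
\begin{enumerate}
\item[(i)] If $I$ is an ideal with $I^2=0$ and $aI=0$, then $\mu_na^{\nu}$ kills
the kernel of $K_n(\fR)\to K_n(\fR/I)$.
\item[(ii)] The kernel of $K_n(\fR/p^k)\to K_n(\fR/p)$ is killed by
$\mu_n^{\lceil\log_2k\rceil}p^{(k-1)\nu}$. If $p>n$, it is killed by
$p^{(k-1)\nu}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first bound the kernel of the Hurewicz map $K_n(\fR)\to H_n(GL(\fR))$; compare
\cite{Ar}. Let ${\bf K}$ be the $0$-connected spectrum with infinite loop space
$BGL(\fR)^+$. The composite $K_n(\fR)\to H_n(GL(\fR))\to H_n({\bf K})$ is the
stable Hurewicz map. By the Atiyah--Hirzebruch spectral sequence, its kernel is
killed by the product of the orders of the stable stems
$\pi_1^s,\ldots,\pi_{n-1}^s$. A prime $q$ dividing this product satisfies
$2q-3\le n-1$, so $q\le n$.

In (i), the map $GL(\fR)\to GL(\fR/I)$ is onto, and its kernel is abelian of
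exponent dividing $a$. So (i) follows from Theorem \ref{abelian} and the
naturality of the Hurewicz map.

For (ii), apply (i) to the $\lceil\log_2k\rceil$ maps in the tower
$\fR/p^k\to\cdots\to\fR/p^4\to\fR/p^2\to\fR/p$. The kernel of
$GL(\fR/p^k)\to GL(\fR/p)$ is a locally finite $p$-group. The map of plus
constructions is therefore a $\Z[1/p]$-homology equivalence of simple spaces, and
the kernel in (ii) is $p$-primary. So $\mu_n$ can be omitted when $p>n$.
\end{proof}

{\noindent \em Remark.} For odd $n$ the last bound is attained. By Brun
\cite{Br}, the $p$-primary part of $K_{2\nu-1}(\Z/p^k)$ is cyclic of order
$p^{(k-1)\nu}$ when $2\nu-1\le p-3$, while that of $K_{2\nu-1}(\Z/p)$ is zero.

\end{document}
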